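# A Direct Proof of the Moderate Deviation Principles for Stochastic Differential Equations with Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the moderate deviation theorems of Budhiraja, Dupuis and Ganguly for systems driven by a Poisson random measure (PRM). Their finite and infinite dimensional equations are treated by one pathwise argument, which rests on two scalar tail estimates and uses no controlled processes. Their general criterion is proved separately, without the variational representation.

**MSC 2020 subject classifications:** 60F10, 60H15, 60J76, 60G55

## 1. Introduction

Consider the equation

$$X^\varepsilon(t)=x_0+\int_0^t b(X^\varepsilon(s))\,ds+\varepsilon\int_{\mathbb X\times[0,t]}G(X^\varepsilon(s-),y)\,N^{1/\varepsilon}(dy,ds),\tag{1.1}$$

where $N^{1/\varepsilon}$ is a PRM with intensity $\varepsilon^{-1}\nu(dy)\,ds$. Its small noise limit solves

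$$X^0(t)=x_0+\int_0^tF(X^0(s))\,ds,\qquad F(x)=b(x)+\int_{\mathbb X}G(x,y)\,\nu(dy).\tag{1.2}$$

A moderate deviation principle for (1.1) is a large deviation principle (LDP) for

$$Y^\varepsilon=\frac{X^\varepsilon-X^0}{a},\qquad\text{where } a=a(\varepsilon)\to0\ \text{ and }\ \gamma=\frac{\varepsilon}{a^2}\to0 .$$

Budhiraja, Dupuis and Ganguly [3] proved such a principle in $\mathbb R^d$ and in the dual of a nuclear space. They first deduced a general criterion from the variational representation of [4], and then verified it for each equation. This route is also followed in [2, 7, 14] and in the recent paper [10]. Classical methods have been used in more special settings. The closest such work is that of Pardoux [15], who treats finitely many jump directions with bounded rates in $\mathbb R^d$, using a Gärtner–Ellis theorem on path space.

We reprove all three moderate deviation theorems of [3]: Theorems 2.3, 2.7 and 2.14 in the numbering of the 2014 preprint. No lemma of that paper is used.

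The method for the equations is as follows. Suppose that certain events have probability at least $e^{-r^2/(2\gamma)}$. By an exponential martingale inequality, we can pick *one sample point* from each event so that the scaled noise integral of $f$ is asymptotically at most $r\|f\|_2$, for countably many $f$. Along these points the noise acts like an $L^2$ function of norm at most $r$. Gronwall's lemma and the Arzelà–Ascoli theorem then show that a subsequence of the paths converges to a solution of the linearized equation. This one statement, Proposition 4.2, gives the upper bound, the lower bound and the compactness of level sets.

Several parts of the earlier proof thus become unnecessary:

- the variational representation and the controlled equations;
- the estimates on controls of bounded entropy;
- the moment bounds, with their Galerkin approximation;
- the tightness criteria;
- the separate proofs of solvability and weak continuity for the limit equation.

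In contrast with the classical route, we need no exponential tightness, no path-space LDP for the noise and no computation of a Legendre transform on path space.

Some of the devices are borrowed. Locating limit points by linear functionals and the equality case of the Cauchy–Schwarz inequality is familiar from laws of the iterated logarithm [8, 13]. Identifying large deviation limits along subsequences is in the spirit of Puhalskii [16]. The function $(1+\|v\|^2)^{1/2}$ is a standard tool for exponential estimates; compare [17]. The control in Lemma 3.1 is the Poisson analogue of Föllmer's drift [9]; see Klartag and Lehec [12] for a single Poisson variable. The stopping and tilting of controls in Section 3 follow [3].

Section 2 states the results. Section 3 proves the general criterion. Section 4, which is independent of Section 3, treats both equations. Section 5 contains an example.

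**Notation.** Put $\mathbb X_t=\mathbb X\times[0,t]$ and $\nu_T(dy\,ds)=\nu(dy)\,ds$. The norm and inner product of $L^2(\nu_T)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$. Its closed ball $B_2(r)$ carries the weak topology, which is compact and metrizable. Spaces $D([0,T]:\cdot)$ carry the Skorokhod topology, and $\Rightarrow$ is convergence in law. We say that $Y^\varepsilon$ satisfies the LDP with speed $\gamma$ and rate function $I$ if $I$ has compact level sets and, for closed $\Gamma$ and open $O$,

$$\limsup_{\varepsilon\to0}\gamma\log\mathbb P(Y^\varepsilon\in\Gamma)\le-\inf_\Gamma I,\qquad \liminf_{\varepsilon\to0}\gamma\log\mathbb P(Y^\varepsilon\in O)\ge-\inf_O I .$$

## 2. Preliminaries and Main Results

### 2.1 Poisson Random Measures

Let $\mathbb X$ be a locally compact Polish space, exhausted by compact sets $K_1\subset K_2\subset\cdots$, and let $\nu$ be finite on compact sets. Let $\mathbb M$ be the space of measures on $\mathbb X_T$ that are finite on compact sets, with the vague topology.

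We work on the canonical space of a PRM $\bar N$ on $\mathbb X\times[0,\infty)\times[0,T]$ with intensity $\nu(dy)\,d\xi\,dt$, with its completed filtration. For predictable $\varphi\ge0$, the measure $N^\varphi$ has an atom $(y,t)$ for each atom $(y,\xi,t)$ of $\bar N$ with $\xi\le\varphi(y,t)$. Its compensator is $\varphi\,\nu_T$. For a constant $\theta$, $N^\theta$ is a PRM, whose law we denote by $P_\theta$. Let $\mathcal A_b$ consist of the predictable $\varphi$ that, for some $n$, lie in $[1/n,n]$ when $y\in K_n$ and equal $1$ otherwise.

We use three standard facts.

**(F1) Exponential martingale** [11]. If $g$ is predictable and $|g|\le f$, where $f$ is deterministic and $\int(e^f-1)\,d\nu_T<\infty$, then $\exp\{\int_{\mathbb X_t}g\,dN^\theta-\theta\int_{\mathbb X_t}(e^g-1)\,d\nu_T\}$ is a martingale.

**(F2) Likelihood of a marked point process** [5, Section 7.3]. Let $\varphi\in\mathcal A_b$ equal $1$ off $K_n$. Suppose $\varphi(y,t)=\pi(y,t,N^{\theta\varphi})$, where the measurable function $\pi(y,t,m)$ depends on $m$ only through its restriction to $K_n\times[0,t)$. Then the law of $N^{\theta\varphi}$ has $P_\theta$-density

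$$m\mapsto\exp\Big\{\int\log\pi(\cdot,m)\,dm-\theta\int(\pi(\cdot,m)-1)\,d\nu_T\Big\}.$$

**(F3) Gärtner–Ellis theorem on the line** [6, Theorem 2.3.6]. If $\sigma>0$ and $\gamma\log\mathbb Ee^{\lambda Z_\varepsilon/\gamma}\to\lambda^2\sigma^2/2$ for all real $\lambda$, then $\gamma\log\mathbb P(Z_\varepsilon\ge x)\to-x^2/(2\sigma^2)$ for $x>0$.

### 2.2 A General Criterion

Let $\ell(x)=x\log x-x+1$ and $L_t(\varphi)=\int_{\mathbb X_t}\ell(\varphi)\,d\nu_T$. For $M>0$ and $\beta\in(0,1]$ set

$$\mathcal U^M_\varepsilon=\{\varphi\in\mathcal A_b:L_T(\varphi)\le Ma^2\text{ a.s.}\},\qquad \Psi^\varepsilon_\beta(\varphi)=\frac{\varphi-1}{a}\,1_{\{|\varphi-1|\le\beta\}} .$$

Since $\ell''(x)=1/x$, we have $(x-1)^2\le2(1+\beta)\ell(x)$ for $|x-1|\le\beta$. Hence

$$\tfrac12\|\Psi^\varepsilon_\beta(\varphi)\|_2^2\le(1+\beta)M\qquad\text{for }\varphi\in\mathcal U^M_\varepsilon.\tag{2.1}$$

Let $\mathbb S$ be a Polish space, and let $\mathcal G^\varepsilon:\mathbb M\to\mathbb S$ and $\mathcal G_0:L^2(\nu_T)\to\mathbb S$ be measurable.

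**Condition 2.1.**

(a) $\mathcal G_0$ is continuous on each $B_2(r)$.

(b) For all $M$ and $\beta$: if $\varphi^\varepsilon\in\mathcal U^M_\varepsilon$ and $\Psi^\varepsilon_\beta(\varphi^\varepsilon)\Rightarrow\psi$ in $B_2(2\sqrt M)$, then $\mathcal G^\varepsilon(\varepsilon N^{\varphi^\varepsilon/\varepsilon})\Rightarrow\mathcal G_0(\psi)$.

Any other ball containing the values of $\Psi^\varepsilon_\beta(\varphi^\varepsilon)$, such as the one in [3], gives the same condition.

**Theorem 2.2.** *Under Condition 2.1, $\mathcal G^\varepsilon(\varepsilon N^{1/\varepsilon})$ satisfies the LDP with speed $\gamma$ and rate function $I(\eta)=\inf\{\frac12\|\psi\|_2^2:\mathcal G_0(\psi)=\eta\}$.*

### 2.3 Finite Dimensional Equations

Let $L^{\exp}$ be the set of measurable $f:\mathbb X_T\to\mathbb R$ with $\int(e^{\delta|f|}-1)\,d\nu_T<\infty$ for some $\delta>0$. It is a linear subspace of $L^1(\nu_T)\cap L^2(\nu_T)$, dense in $L^2(\nu_T)$. Its elements satisfy $\int f^2e^{\delta|f|/2}\,d\nu_T<\infty$. Functions on $\mathbb X$ are regarded as constant in time.

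**Condition 2.3.** The measurable maps $b:\mathbb R^d\to\mathbb R^d$ and $G:\mathbb R^d\times\mathbb X\to\mathbb R^d$ satisfy the following.

(a) $b$ is Lipschitz, and for some $M_G,L_G\in L^{\exp}$,
$$|G(x,y)|\le M_G(y)(1+|x|),\qquad |G(x,y)-G(x',y)|\le L_G(y)|x-x'|.$$

(b) $b$ and $G(\cdot,y)$ have Lipschitz derivatives. The Lipschitz constant of $D_xG(\cdot,y)$ is bounded by a $\nu$-integrable function of $y$.

In [3], $M_G$ and $L_G$ are functions $h\in L^1(\nu)\cap L^2(\nu)$ for which $e^{\delta h^2}$ is integrable over sets of finite measure. Splitting at $|h|=1$ shows that these lie in $L^{\exp}$, so our hypotheses cover theirs.

Under Condition 2.3, equations (1.1) and (1.2) are uniquely solvable. Put

$$G^0(y,s)=G(X^0(s),y),\qquad A_s=Db(X^0(s))+\int D_xG(X^0(s),y)\,\nu(dy).$$

The linearized equation and the rate function are

$$\eta(t)=\int_0^tA_s\eta(s)\,ds+\int_{\mathbb X_t}G^0\psi\,d\nu_T,\tag{2.2}$$

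$$I(\eta)=\inf\big\{\tfrac12\|\psi\|_2^2:(\eta,\psi)\text{ solves (2.2)}\big\},\qquad\inf\emptyset=\infty.\tag{2.3}$$

**Theorem 2.4.** *Under Condition 2.3, $Y^\varepsilon$ satisfies the LDP in $D([0,T]:\mathbb R^d)$ with speed $\gamma$ and rate function (2.3).*

### 2.4 Infinite Dimensional Equations

Let $\Phi=\bigcap_n\Phi_n$ be a countably Hilbertian nuclear space with increasing norms $\|\cdot\|_n$, having a complete orthogonal system common to all $\Phi_n$. Its dual is $\Phi'=\bigcup_n\Phi_{-n}$. The pairing is written $v[\phi]$, and $J_p:\Phi_{-p}\to\Phi_p$ is the Riesz isometry. Fix $p<q<q_1$ such that the inclusions $\Phi_{-p}\subset\Phi_{-q}\subset\Phi_{-q_1}$ are Hilbert–Schmidt. Let $x_0\in\Phi_{-p}$, $b:\Phi'\to\Phi'$ and $G:\Phi'\times\mathbb X\to\Phi'$. In the next two conditions $C$ is a constant, $x,x'\in\Phi_{-p}$ and $\phi\in\Phi$.

**Condition 2.5.**

(a) The maps $x\mapsto b(x)\in\Phi_{-q}$ and $x\mapsto G(x,\cdot)\in L^2(\nu;\Phi_{-p})$ are continuous on $\Phi_{-p}$.

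(b) $\|b(x)\|_{-q}\le C(1+\|x\|_{-p})$, $\ b(\phi)[J_p\phi]\le C(1+\|\phi\|_{-p}^2)$, and
$$\langle x-x',b(x)-b(x')\rangle_{-q}\le C\|x-x'\|_{-q}^2.$$

(c) For some $M_G,L_G\in L^{\exp}$,
$$\|G(x,y)\|_{-p}\le M_G(y)(1+\|x\|_{-p}),\qquad\|G(x,y)-G(x',y)\|_{-q}\le L_G(y)\|x-x'\|_{-q}.$$

Under this condition (1.1) and (1.2), tested against $\phi\in\Phi$, have unique solutions in $D([0,T]:\Phi_{-q})$ and $C([0,T]:\Phi_{-q})$ respectively. Their paths are a.s. bounded in $\Phi_{-p}$. See [18, Chapter 6] and [1, Theorem 3.7], from which [3] also takes these facts. Put $m_T=\sup_t\|X^0(t)\|_{-p}$.

**Condition 2.6.**

(a) $b(\cdot)[\phi]$ is Fréchet differentiable on $\Phi_{-q}$. Its derivative, restricted to points of $\Phi_{-p}$, is Lipschitz for $\|\cdot\|_{-q}$, with a constant depending on $\phi$. For $\|x\|_{-p}\le m_T$, the formula $(B_xv)[\phi]=D(b(x)[\phi])v$ defines a linear map $B_x:\Phi_{-q}\to\Phi_{-q_1}$ with
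$$\|B_xv\|_{-q_1}\le C\|v\|_{-q},\qquad\langle v,B_xv\rangle_{-q_1}\le C\|v\|_{-q_1}^2.$$

(b) $G(\cdot,y)[\phi]$ is Fréchet differentiable on $\Phi_{-q_1}$. Its derivative, restricted to points of $\Phi_{-p}$, is Lipschitz for $\|\cdot\|_{-q}$, with a $\nu$-integrable constant $L_{DG}(\phi,y)$. The derivative at $x$ has norm at most $M_{DG}(x,y)\|\phi\|_{q_1}$, where $\int M_{DG}(x,y)\,\nu(dy)\le C$ for $\|x\|_{-p}\le m_T$.

These conditions are implied by Conditions 2.11 and 2.13 of [3]. The bound on $\|B_xv\|_{-q_1}$ appears there with $1+\|v\|_{-q}$, which is equivalent by linearity.

Define $G^0$ as before, and $A_s:\Phi_{-q}\to\Phi_{-q_1}$ by

$$(A_sv)[\phi]=(B_{X^0(s)}v)[\phi]+\int D_x\big(G(X^0(s),y)[\phi]\big)v\;\nu(dy).$$

A solution of (2.2) is now a path $\eta\in C([0,T]:\Phi_{-q_1})$, with values in $\Phi_{-q}$, that satisfies (2.2) with Bochner integrals in $\Phi_{-q_1}$. The solutions in [3] are bounded in $\Phi_{-q}$, so they are of this kind. By the uniqueness estimate (4.6) below, (2.3) is therefore the rate function of [3].

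**Theorem 2.7.** *Under Conditions 2.5 and 2.6, $Y^\varepsilon$ satisfies the LDP in $D([0,T]:\Phi_{-q_1})$ with speed $\gamma$ and rate function (2.3).*

## 3. Proof of Theorem 2.2

The following lemma makes an event of probability $\alpha$ typical at cost $\log(1/\alpha)$.

**Lemma 3.1.** *Let $B\subset\mathbb M$ be Borel with $\alpha=P_\theta(B)>0$, and let $c\in(0,1)$. There is $\varphi\in\mathcal A_b$ with*
$$\mathbb P(N^{\theta\varphi}\in B)\ge1-2c,\qquad\theta\,\mathbb EL_T(\varphi)\le\log(1/\alpha).$$

**Proof.** For $K=K_n$, let
$$\rho(m)=c+(1-c)\alpha^{-1}P_\theta\big(B\,\big|\,m|_{K\times[0,T]}\big).$$
This is a probability density with values in $[c,1/\alpha]$. By martingale convergence we can fix $n$ so that $\int_B\rho\,dP_\theta\ge1-2c$.

For a finite counting measure $m$ on $K\times[0,T]$, put $w(t,m)=\mathbb E\rho(m+N^\theta|_{K\times(t,T]})$. With $\Lambda=\theta\nu(K)$, conditioning on the first atom after time $t$ gives

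$$e^{-\Lambda t}w(t,m)=e^{-\Lambda T}\rho(m)+\theta\int_t^T\!\!\int_Ke^{-\Lambda s}w(s,m+\delta_{(y,s)})\,\nu(dy)\,ds .$$

So $w(\cdot,m)$ is absolutely continuous, and for a.e. $t$

$$\partial_tw(t,m)=-\theta\int_K\big[w(t,m+\delta_{(y,t)})-w(t,m)\big]\nu(dy).\tag{3.1}$$

Write $m_t$ and $m_{t-}$ for the restrictions of a counting measure $m$ to $K\times[0,t]$ and $K\times[0,t)$. Define

$$\pi(y,t,m)=\frac{w(t,m_{t-}+\delta_{(y,t)})}{w(t,m_{t-})}\in\Big[c\alpha,\frac1{c\alpha}\Big]\quad(y\in K),\qquad\pi=1\quad(y\notin K).$$

For $P_\theta$-a.e. $m$, the function $t\mapsto\log w(t,m_t)$ runs from $0$ to $\log\rho(m)$ and jumps by $\log\pi$ at each atom. Between atoms its derivative is $-\theta\int(\pi-1)\,d\nu$, by (3.1). Thus

$$\log\rho(m)=\int\log\pi(\cdot,m)\,dm-\theta\int(\pi(\cdot,m)-1)\,d\nu_T.\tag{3.2}$$

The measure $\bar N$ has finitely many atoms $(y,\xi,t)$ with $y\in K$ and $\xi\le\theta/(c\alpha)$. Inspect them in time order, accepting an atom when $\xi\le\theta\pi(y,t,m)$, where $m$ consists of the points accepted earlier. This constructs $\varphi\in\mathcal A_b$ with $\varphi(y,t)=\pi(y,t,N^{\theta\varphi})$.

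By (F2) and (3.2), $N^{\theta\varphi}$ has law $\rho\,dP_\theta$, which gives the first claim. Evaluating (3.2) at $N^{\theta\varphi}$ and taking expectations gives $\theta\,\mathbb EL_T(\varphi)=\mathbb E\log\rho(N^{\theta\varphi})\le\log(1/\alpha)$. ∎

Condition 2.1(b) also applies along a sequence $\varepsilon_n\to0$. Indeed, suppose $\psi_n=\Psi^{\varepsilon_n}_\beta(\varphi^{\varepsilon_n})\Rightarrow\psi$. For the other small $\varepsilon$ take $\varphi^\varepsilon=1+a(\varepsilon)\psi_{n(\varepsilon)}$, where $n(\varepsilon)\to\infty$ so slowly that $2a(\varepsilon)\le a(\varepsilon_{n(\varepsilon)})$. Then $\Psi^\varepsilon_\beta(\varphi^\varepsilon)=\psi_{n(\varepsilon)}$, and $\varphi^\varepsilon\in\mathcal U^{4M}_\varepsilon$ because $\ell(x)\le(x-1)^2$.

**Proof of Theorem 2.2.** Write $Z^\varepsilon=\mathcal G^\varepsilon(\varepsilon N^{1/\varepsilon})$. By Condition 2.1(a) and weak compactness, $\{I\le r^2/2\}=\mathcal G_0(B_2(r))$, which is compact.

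*Upper bound.* Let $\Gamma$ be closed and $M>0$. Suppose $\mathbb P(Z^\varepsilon\in\Gamma)\ge e^{-M/\gamma}$ along a sequence $\varepsilon\to0$. It suffices to show that $\inf_\Gamma I\le M$.

Lemma 3.1, with $\theta=1/\varepsilon$ and $c=\varepsilon$, gives controls with $\mathbb EL_T\le Ma^2$ whose outputs lie in $\Gamma$ with probability tending to one. Fix $M'>M$, and reset each control to $1$ once its cost $L_t$ reaches $M'a^2$. By Markov's inequality this changes the control with probability at most $M/M'$. The resulting $\varphi^\varepsilon\in\mathcal U^{M'}_\varepsilon$ satisfy

$$\liminf\mathbb P\big(\mathcal G^\varepsilon(\varepsilon N^{\varphi^\varepsilon/\varepsilon})\in\Gamma\big)\ge1-M/M'>0 .$$

By (2.1), along a subsequence $\Psi^\varepsilon_\beta(\varphi^\varepsilon)\Rightarrow\psi$ with $\frac12\|\psi\|_2^2\le(1+\beta)M'$ a.s. Condition 2.1(b) and the portmanteau theorem give $\mathbb P(\mathcal G_0(\psi)\in\Gamma)>0$. Hence $\inf_\Gamma I\le(1+\beta)M'$. Let $\beta\downarrow0$ and $M'\downarrow M$.

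*Lower bound.* Let $O$ be open, $\mathcal G_0(\psi)\in O$ and $\frac12\|\psi\|_2^2<M$. By density and Condition 2.1(a), we may assume that $\psi$ is bounded and vanishes off some $K_n\times[0,T]$. For small $\varepsilon$ let $\varphi=1+a\psi$, and let $Q$ be the law of $N^{\varphi/\varepsilon}$. By Condition 2.1(b), the set $B=\{m:\mathcal G^\varepsilon(\varepsilon m)\in O\}$ has $Q(B)\to1$.

By (F2), under $Q$ the variable $S=\gamma\log(dQ/dP_{1/\varepsilon})$ has mean $a^{-2}L_T(\varphi)\to\frac12\|\psi\|_2^2$ and variance $\gamma a^{-2}\int\varphi\log^2\varphi\,d\nu_T\to0$. Therefore

$$\mathbb P(Z^\varepsilon\in O)\ge e^{-M/\gamma}\,Q(B\cap\{S\le M\})=e^{-M/\gamma}(1-o(1)).$$

This proves the lower bound. ∎

## 4. Proofs for the Finite and Infinite Dimensional Problems (Theorems 2.4 and 2.7)

### 4.1 A Common Setting

Let $(H_0,H,U)$ be $(\mathbb R^d,\mathbb R^d,\mathbb R^d)$ or $(\Phi_{-p},\Phi_{-q},\Phi_{-q_1})$. In both cases the inclusions $H_0\subset H\subset U$ are compact contractions. Write $v_k$ for the coordinates of $v\in U$ in an orthonormal basis. In the second case we take $v_k=v[\phi_k]$, where $\{\phi_k\}\subset\Phi$ is an orthonormal basis of $\Phi_{q_1}$.

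Let $h=(1+\sup_t\|X^0(t)\|_{H_0})M_G+L_G\in L^{\exp}$. There are positive constants $C_0,C_1,\dots$ such that, for $s\le T$, $x\in H_0$, $z=x-X^0(s)$ and $v\in H$,

$$\|G^0(y,s)\|_H\le h(y),\qquad\|G(x,y)-G^0(y,s)\|_H\le h(y)\|z\|_H,\tag{4.1}$$

$$\langle z,F(x)-F(X^0(s))\rangle_H\le C_0\|z\|_H^2,\tag{4.2}$$

$$\big|\big(F(x)-F(X^0(s))-A_sz\big)_k\big|\le C_k\|z\|_H^2,\tag{4.3}$$

$$\|A_sv\|_U\le C_0\|v\|_H,\qquad\langle v,A_sv\rangle_U\le C_0\|v\|_U^2.\tag{4.4}$$

Here (4.1) and (4.2) follow directly from the growth, Lipschitz and monotonicity hypotheses. Inequality (4.3) is Taylor's formula on the segment from $X^0(s)$ to $x$. For (4.4), the part of $A_s$ coming from $b$ satisfies both bounds by hypothesis, and the part coming from $G$ is a bounded operator on $U$, uniformly in $s$. The Lipschitz property of the derivatives also makes the functional $v\mapsto(A_sv)_k$ on $H$ continuous in $s$.

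The paths of $X^\varepsilon$ are bounded in $H_0$. So are their left limits, because closed balls of $H_0$ are closed in $H$. Since $M_G\in L^1(\nu)$, the integrals in (1.1) converge absolutely in $H$. Thus $Y^\varepsilon$ has finite variation in $H$, and

$$Y^\varepsilon(t)=\frac1a\int_0^t\big[F(X^\varepsilon(s))-F(X^0(s))\big]ds+W^\varepsilon_t(G^\varepsilon),\tag{4.5}$$

where

$$G^\varepsilon(y,s)=G(X^\varepsilon(s-),y),\qquad W^\varepsilon_t(g)=\frac1a\int_{\mathbb X_t}g\,d\big(\varepsilon N^{1/\varepsilon}-\nu_T\big).$$

All the integrals $W^\varepsilon_t(g)$ below are ordinary pathwise integrals.

Finally, let $(\eta,\psi)$ and $(\eta',\psi')$ solve (2.2). By (4.1) and (4.4), for a.e. $t$,

$$\frac d{dt}\|\eta-\eta'\|_U^2\le(2C_0+1)\|\eta-\eta'\|_U^2+\|h\|^2_{L^2(\nu)}\|(\psi-\psi')(\cdot,t)\|^2_{L^2(\nu)} .$$

Gronwall's lemma gives, for a constant $C$,

$$\sup_t\|\eta(t)-\eta'(t)\|_U\le C\|\psi-\psi'\|_2.\tag{4.6}$$

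### 4.2 Two Scalar Estimates

**Lemma 4.1.** *Let $f\in L^{\exp}$.*

*(a) If $g^\varepsilon$ is real and predictable with $|g^\varepsilon|\le|f|$, then for $x>0$*
$$\limsup_{\varepsilon\to0}\gamma\log\mathbb P\Big(\sup_t|W^\varepsilon_t(g^\varepsilon)|\ge x\Big)\le-\frac{x^2}{2\|f\|_2^2},$$
*where the right side is $-\infty$ if $\|f\|_2=0$.*

*(b) If $\|f\|_2>0$, then $\gamma\log\mathbb P\big(W^\varepsilon_T(f)\ge\|f\|_2^2\big)\to-\frac12\|f\|_2^2$.*

**Proof.** Fix $\lambda\in\mathbb R$. For small $\varepsilon$, (F1) applied to $\lambda ag^\varepsilon$ shows that $\exp\{(\lambda W^\varepsilon_t(g^\varepsilon)-\Lambda_t)/\gamma\}$ is a martingale of mean one, where

$$\Lambda_t=\frac1{a^2}\int_{\mathbb X_t}\big(e^{\lambda ag^\varepsilon}-1-\lambda ag^\varepsilon\big)d\nu_T\le\frac{\lambda^2}2\int f^2e^{a|\lambda f|}\,d\nu_T\longrightarrow\frac{\lambda^2}2\|f\|_2^2 .$$

By Doob's inequality, used with $\pm\lambda$, the upper limit in (a) is at most $-\lambda x+\lambda^2\|f\|_2^2/2$ for every $\lambda>0$. Optimizing gives (a). If $g^\varepsilon=f$, then by dominated convergence $\gamma\log\mathbb Ee^{\lambda W^\varepsilon_T(f)/\gamma}=\Lambda_T\to\lambda^2\|f\|_2^2/2$. So (b) follows from (F3). ∎

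### 4.3 Selection of Sample Points

**Proposition 4.2.** *Let $f\in L^{\exp}$ and $r\in[0,\infty)$. Let $E_\varepsilon$ be events with $\liminf\gamma\log\mathbb P(E_\varepsilon)\ge-r^2/2$ along a sequence $\varepsilon\to0$. Then there are points $\omega_\varepsilon\in E_\varepsilon$, defined along a subsequence, and a solution $(\eta,\psi)$ of (2.2) with $\|\psi\|_2\le r$, such that*

$$\sup_t\|Y^\varepsilon(t,\omega_\varepsilon)-\eta(t)\|_U\to0,\qquad W^\varepsilon_T(f)(\omega_\varepsilon)\to\langle f,\psi\rangle_2 .$$

**Proof.** *Step 1: choice of the points.* Assume $a\le1$. The function $V(v)=(1+\|v\|_H^2)^{1/2}$ has gradient $v/V(v)$, of norm at most one. Its Hessian is bounded above by the identity. Let $\chi(s)$ be the indicator of $\{\|Y^\varepsilon(s-)\|_H\le a^{-1/2}\}$, and define the predictable functions

$$u=\frac a\varepsilon\Big[V\Big(Y^\varepsilon(s-)+\frac\varepsilon aG^\varepsilon\Big)-V\big(Y^\varepsilon(s-)\big)\Big],\qquad d_k=a^{-1/2}\chi\,(G^\varepsilon-G^0)_k .$$

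By (4.1), $|\chi u|\le\chi\|G^\varepsilon\|_H\le2h$ and $|d_k|\le h$.

Let $\mathcal D\subset L^{\exp}$ be the rational span of $f$ and the functions $G^0_k1_{[0,t]}$, for all $k$ and all $t\in[0,T]$ with $t/T$ rational. List $\chi u$, the $d_k$ and the elements $g$ of $\mathcal D$ as $g_1^\varepsilon,g_2^\varepsilon,\dots$. Let $f_j$ be the corresponding bound $2h$, $h$ or $|g|$.

For fixed $n$, Lemma 4.1(a) shows that

$$\bigcup_{j\le n}\Big\{\sup_t|W^\varepsilon_t(g^\varepsilon_j)|\ge r\|f_j\|_2+\frac1n\Big\}$$

has probability $o(\mathbb P(E_\varepsilon))$. We can therefore choose $\varepsilon_n\downarrow0$ and $\omega_{\varepsilon_n}\in E_{\varepsilon_n}$ outside the $n$th union. We also avoid the null set where (4.5) fails, where two atoms share a time, or where one of the countably many integrals diverges.

From now on everything is evaluated at these points, so the rest of the proof is deterministic. We drop $\varepsilon$ from $Y^\varepsilon$ and $W^\varepsilon$. By construction,

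$$\limsup\,\sup_t|W_t(g^\varepsilon_j)|\le r\|f_j\|_2\qquad\text{for every }j.\tag{4.7}$$

*Step 2: the limit of the noise.* Along a diagonal subsequence, $W_T(g)$ converges for all $g\in\mathcal D$. The limit is $\mathbb Q$-linear in $g$ and bounded by $r\|g\|_2$, so it extends to a bounded linear functional on the $L^2$ closure of $\mathcal D$. By the Riesz theorem it equals $\langle g,\psi\rangle_2$ for some $\psi$ with $\|\psi\|_2\le r$. In particular $W_T(f)\to\langle f,\psi\rangle_2$. Moreover,

$$W_t(G^0_k)\to\int_{\mathbb X_t}G^0_k\,\psi\,d\nu_T\quad\text{uniformly in }t.\tag{4.8}$$

Indeed, convergence holds at the grid points $t_i=iT/m$. For $t\in[t_i,t_{i+1}]$, the increment of the left side from $t_i$ is $W_t(G^0_k1_{(t_i,t_{i+1}]})$. By (4.7), its supremum is asymptotically at most $r\|h\|_{L^2(\nu)}\sqrt{T/m}$. The increment of the right side obeys the same bound by the Cauchy–Schwarz inequality. Letting $m\to\infty$ gives (4.8).

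*Step 3: the paths are bounded in $H$.* Let $\tau=\inf\{t:\|Y(t)\|_H>a^{-1/2}\}\wedge T$, so that $\chi=1$ on $[0,\tau]$. For $t\le\tau$, (4.5) and the chain rule for paths of finite variation give

$$V(Y(t))=1+\frac1a\int_0^t\big\langle\nabla V(Y),F(X^\varepsilon)-F(X^0)\big\rangle_H\,ds+W_t(\chi u)+\frac1a\int_{\mathbb X_t}\big[u-\langle\nabla V(Y),G^\varepsilon\rangle_H\big]d\nu_T .$$

By (4.2), the second term on the right is at most $C_0\int_0^tV(Y)\,ds$. By (4.7), the third is at most $2r\|h\|_2+o(1)$, uniformly in $t$. By the Hessian bound, the last bracket is a.e. at most $\frac\varepsilon{2a}(2h)^2$, so the last term is at most $2\gamma\|h\|_2^2\to0$. Gronwall's lemma gives, for small $\varepsilon$,

$$\sup_{t\le\tau}\|Y(t)\|_H\le R:=(2+2r\|h\|_2)\,e^{C_0T}.$$

If $\tau<T$, right continuity gives $\|Y(\tau)\|_H\ge a^{-1/2}$. This is impossible once $a^{-1/2}>R$. So eventually $\tau=T$ and $\chi\equiv1$.

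*Step 4: the limit of the paths.* We now have $G^\varepsilon_k=G^0_k+\sqrt a\,d_k$. By (4.5), (4.3) and (4.7),

$$\sup_t\Big|Y_k(t)-\int_0^t(A_sY(s))_k\,ds-W_t(G^0_k)\Big|\le aC_kR^2T+\sqrt a\,\sup_t|W_t(d_k)|\to0.\tag{4.9}$$

By (4.4), the time integrals in (4.9) are Lipschitz in $t$ with constant $C_0R$. The Arzelà–Ascoli theorem and (4.8) give a diagonal subsequence along which every $Y_k$ converges uniformly to a continuous function.

The ball $\{\|v\|_H\le R\}$ is compact in $U$, so $\sum_{k>m}v_k^2\to0$ uniformly on it. Hence $Y$ converges uniformly in $U$ to a continuous path $\eta$ with values in this ball. Being bounded in $H$, each $Y(s)$ also converges to $\eta(s)$ weakly in $H$. Thus $(A_sY(s))_k\to(A_s\eta(s))_k$, boundedly in $s$. Passing to the limit in (4.9) shows that $(\eta,\psi)$ solves (2.2). ∎

### 4.4 Completion of the Proofs

We work in $D([0,T]:U)$, where uniform convergence implies Skorokhod convergence.

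*Upper bound.* Let $\Gamma$ be closed, and suppose $\limsup\gamma\log\mathbb P(Y^\varepsilon\in\Gamma)=-r^2/2>-\infty$. Apply Proposition 4.2, with $f=0$, to the events $\{Y^\varepsilon\in\Gamma\}$ along a sequence attaining this limit. It gives $\eta\in\Gamma$ with $I(\eta)\le r^2/2$, as required.

*Lower bound.* Let $O$ be open, and let $(\eta,\psi)$ solve (2.2) with $\eta\in O$. Take a nonzero $f\in L^{\exp}$ so close to $\psi$ that, by (4.6), any solution $(\eta',f)$ of (2.2) has $\eta'\in O$. By Lemma 4.1(b), the events $E_\varepsilon=\{W^\varepsilon_T(f)\ge\|f\|_2^2\}$ satisfy $\gamma\log\mathbb P(E_\varepsilon)\to-\frac12\|f\|_2^2$.

We claim that $\mathbb P(Y^\varepsilon\in O\mid E_\varepsilon)\to1$. Otherwise Proposition 4.2 applies along some sequence to $E_\varepsilon\cap\{Y^\varepsilon\notin O\}$, with $r=\|f\|_2$. It gives a solution $(\eta',\psi')$ with

$$\eta'\notin O,\qquad\|\psi'\|_2\le\|f\|_2,\qquad\langle f,\psi'\rangle_2\ge\|f\|_2^2 .$$

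The last two inequalities give $\|\psi'-f\|_2^2\le0$. So $\psi'=f$, which contradicts the choice of $f$. Therefore $\liminf\gamma\log\mathbb P(Y^\varepsilon\in O)\ge-\frac12\|f\|_2^2$. Let $f\to\psi$ and optimize over $(\eta,\psi)$.

*Compact level sets.* Suppose $I(\eta_n)\le r^2/2$ for all $n$. By the lower bound there are $\varepsilon_n\downarrow0$ with

$$\gamma(\varepsilon_n)\log\mathbb P\big(\operatorname{dist}(Y^{\varepsilon_n},\eta_n)<1/n\big)\ge-r^2/2-1/n .$$

Proposition 4.2, applied to these events, shows that a subsequence of $\eta_n$ converges to some $\eta$ with $I(\eta)\le r^2/2$. This completes the proof of Theorems 2.4 and 2.7. ∎

## 5. Example

Take $d=1$, $\mathbb X=[0,\infty)$, $\nu(dy)=e^{-y}dy$, $b(x)=-x$ and $G(x,y)=y$. This describes a reservoir with linear outflow and exponentially distributed inputs. Condition 2.3 holds with $M_G(y)=y$ and $L_G=0$, although no $e^{\delta y^2}$ is integrable. Since $\int y^2\,d\nu=2$, the Cauchy–Schwarz inequality reduces (2.3) to

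$$I(\eta)=\frac14\int_0^T\big(\dot\eta(t)+\eta(t)\big)^2dt$$

for absolutely continuous $\eta$ with $\eta(0)=0$. For all other paths $I(\eta)=\infty$.
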